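\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb H}
\newcommand{\A}{\mathfrak A}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\sx}{\slashed{x}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Classification of Spin $\frac12$ Fields and their Vacua\\
in the de Sitter space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All quantum fields that solve the Dirac equation in $4$-dimensional de Sitter
(dS) space-time and satisfy a) positivity, b) locality and c) covariance with a
unique vacuum are determined. No canonical anticommutation relations, Fock
structure or spectral condition are assumed. We prove that the anticommutator
is a c-number and that Wick's rule holds. With the canonical normalization, the
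massive fields form a ball of dimension $10$, and exactly one of its points
satisfies d) normal analyticity. Wick's rule comes from a sharp criterion, valid
for any spin and dimension: the invariant states of a charged fermion system
with a tempered one-particle representation are all mixtures of invariant
quasi-free states if and only if this representation is disjoint from the
regular one.
\end{abstract}

\noindent{\it Proposed PACS numbers}: 04.62.+v, 11.10.Cd, 03.70.+k

\section{Introduction}

In de Sitter space-time there is no positive energy, and its role is usually
given to the Hadamard condition or to analyticity \cite{al,brmo,bem}. In this way
Takook \cite{ta} obtained a spinor two-point function which is positive, local,
covariant and normally analytic, and defined a field on the associated Fock
space. The construction was developed in \cite{bgmt}, and the same vacuum was
later obtained by other methods and in other dimensions \cite{dfmr,le,sc}.
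Without analyticity one also finds the fermionic $\alpha$-vacua (see \cite{co}
and the references there). All these spinor fields have a c-number
anticommutator and obey Wick's rule by construction. This leaves open whether
the dS-Dirac equation has other local covariant quantizations, and whether the
canonical field has non-Gaussian invariant states. In Minkowski space-time the
Jost--Schroer theorem \cite{stwi} settles such questions, but its proof uses the
positivity of the energy.

Here we answer both questions without any substitute for the spectral
condition. First we describe the action of the dS group on the Cauchy data. Next
we derive the anticommutator from locality. Then we prove that invariance alone
forces Wick's rule, and we find exactly for which tempered representations this
happens (Theorem 2). Finally we list the two-point functions, which completes
the classification (Theorem 1). The field of \cite{ta,bgmt} is one point of the
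list. To our knowledge both theorems are new.

Two ideas in the proof of Wick's rule have earlier sources. The estimate of a
fermionic operator by its anticommutator goes back to Powers \cite{po}. The
different integrability of a representation and of its tensor products lies
behind the theorem of Cowling and Steger \cite{cs} that irreducible
representations outside the discrete series stay irreducible on lattices.
Results of a similar kind in other settings are the Foia\c{s}--Str\u{a}til\u{a}
theorem \cite{fs}, where a thin spectrum forces an ergodic process to be
Gaussian, and the fermionic de Finetti theorem \cite{cf}.

\section{Notation}

We take the radius equal to $1$, so that de Sitter space-time is
$$X=\{x\in\R^5:\ \eta_{\mu\mu'}x^\mu x^{\mu'}=-1\},\qquad
\eta={\rm diag}(1,-1,-1,-1,-1).$$
We write $x=(\sinh t,\,n\cosh t)$ with $n=(n_1,\dots,n_4)\in S^3$. The group
$G={\rm Spin}_0(1,4)$ has Lie algebra $\g$, maximal compact subgroup
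$K=SU(2)\times SU(2)$ and covering map $\Lambda:G\to SO_0(1,4)$. The tubes
${\cal T}^\pm$ consist of the points of the complex hyperboloid whose imaginary
part lies in the open forward or backward cone.

As in \cite{ta}, the five $4\times4$ matrices $\gamma^\mu$ are quaternionic and
satisfy
$$\{\gamma^\mu,\gamma^{\mu'}\}=2\eta^{\mu\mu'},\qquad
\gamma^{\mu\dagger}=\gamma^0\gamma^\mu\gamma^0 .$$
Thus they commute with an antiunitary map $j$ of $\C^4$ with $j^2=-1$. We often
regard $\C^4$ as $\R^8$, on which $1,i,j,ij$ span a copy of the quaternions $\Q$.
For $a=1,\dots,4$ put
$$\alpha^a=\gamma^0\gamma^a,\qquad \beta=\alpha\cdot n,\qquad
\sx=x_\mu\gamma^\mu .$$
The $\alpha^a$ are Hermitian, $\{\alpha^a,\alpha^b\}=2\delta^{ab}$, and
$\sx=\beta\gamma^0$ at $t=0$. The tangential derivative on $X$ is
$\bar\partial_\mu=\partial_\mu+x_\mu\,x\cdot\partial$. The tangential gradient
$\nabla$ on $S^3$ satisfies $\nabla_an_b=\delta_{ab}-n_an_b$ and
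$\nabla_a^*=-\nabla_a+3n_a$.

Hilbert spaces are separable and representations are strongly continuous. The
left regular representation on $L^2(G)$ is $\lambda$. A unitary representation
$\pi$ is {\it tempered} if $\|\pi(f)\|\le\|\lambda(f)\|$ for all $f\in C_c(G)$.
Two representations are {\it disjoint} if no nonzero bounded operator
intertwines them. We use four known facts, valid for every connected noncompact
simple Lie group with finite centre.
\begin{enumerate}
\item[(F1)] The $K$-finite matrix coefficients of a tempered representation lie
in $L^{2+\epsilon}(G)$ for all $\epsilon>0$, and all its coefficients vanish at
infinity \cite{chh}.
\item[(F2)] The $K$-finite coefficients of a nontrivial irreducible unitary
representation lie in $L^r(G)$ for some $r<\infty$ \cite{cow}.
\item[(F3)] A vector whose diagonal coefficient lies in $L^2(G)$ generates a
representation contained in $\lambda$ (Godement; see \cite[\S13.8]{dixc}).
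\item[(F4)] If $\pi$ is tempered, so is $\pi\otimes\rho$ for every unitary $\rho$
(Fell's absorption principle).
\end{enumerate}

\section{dS-Dirac field equation and its solutions}

For $\nu\in\R$ the dS-Dirac equation of \cite{ta} reads
\begin{equation}\label{dirac}
(\sx\gamma^\mu\bar\partial_\mu-2-i\nu)\psi=0 .
\end{equation}
The group acts on solutions by $(g\psi)(x)=g\,\psi(\Lambda(g)^{-1}x)$, and the
quadratic Casimir operator has the value $\nu^2+\frac32$. We identify the smooth
solutions with their data at $t=0$, which form ${\cal S}=C^\infty(S^3,\C^4)$. Let
$H=L^2(S^3,\C^4)$, with scalar product $\langle u,v\rangle$ and real scalar
product $(u,v)={\rm Re}\langle u,v\rangle$.

At $t=0$ we have $\sx\gamma^\mu\bar\partial_\mu=\beta(\partial_t+\alpha\cdot\nabla)$.
The boost $\exp(s\alpha^a/2)$ therefore acts on the data with generator
\begin{equation}\label{boost}
X_a=\tfrac12\alpha^a-n_a\partial_t=\tfrac12(n_aD+Dn_a),
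\end{equation}
where
$$D=D_0-i\nu\beta,\qquad D_0=\alpha\cdot\nabla-\tfrac32\beta .$$
Since $D$ is skew-symmetric and the boosts generate $\g$, the group acts
unitarily on $H$. The generators are first-order operators and include all
rotations. Hence the Sobolev norm $\|u\|_s$, $s\in\mathbb N$, is equivalent to the
norm defined by products of at most $s$ generators, and each $g$ is bounded in
this norm. Moreover $\{D_0,\beta\}=(4-1)-3=0$ and $\{D_0,\gamma^0\}=0$, so $D_0$
commutes with $\sx$.

Since $\C^4=(\frac12,0)\oplus(0,\frac12)$ and $L^2(S^3)=\bigoplus_l(l,l)$, the
$K$-types of $H$ are the $(l,l')$ with $|l-l'|=\frac12$, each occurring twice. By
Dixmier's classification \cite{dix}, the irreducible unitary representations
having only such $K$-types are the following.
\begin{itemize}
\item The principal series $\Upsilon_\nu\simeq\Upsilon_{-\nu}$, $\nu\ne0$. It has
Casimir value $\nu^2+\frac32$ and contains each of these types once.
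\item The representations $\Pi^\pm_{\frac12,\frac12}$. They have Casimir value
$\frac32$ and contain the types with $l-l'=\pm\frac12$ once. Their sum is the
principal series representation $\Upsilon_0$.
\end{itemize}
It follows that
\begin{equation}\label{dec}
H\simeq\Upsilon_\nu\oplus\Upsilon_\nu .
\end{equation}
The constituents of unitary principal series are tempered and are not square
integrable \cite{kn}. This includes $\Pi^\pm_{\frac12,\frac12}$, although these
are traditionally listed with the discrete series. Hence {\it $H$ is tempered
and disjoint from $\lambda$ for every real $\nu$}.

Let ${\cal C}$ be the algebra of bounded real-linear operators on $H$ that
commute with $G$. For $q\in\Q$ we have $[D,q\sx]=-\nu(iq+qi)\beta\sx$. Therefore
\begin{equation}\label{p}
p=p_0+q\sx,\qquad p_0\in\R,\quad q\in{\rm Im}\,\Q,\quad \nu(iq+qi)=0,
\end{equation}
is a symmetric element of ${\cal C}$. Its eigenvalues are $p_0\pm|q|$. By
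covariance it acts on solutions by the same formula at every point of $X$. If
$p\ge0$, then $p^{1/2}$ also has the form (\ref{p}).

\begin{lemma}\label{comm}
As a real $*$-algebra, ${\cal C}\simeq M_2(\Q)$ for $\nu\ne0$ and
${\cal C}\simeq M_2(\Q)\oplus M_2(\Q)$ for $\nu=0$. Every continuous invariant
symmetric real-bilinear form on ${\cal S}$ is bounded in the norm of $H$.
\end{lemma}

\begin{proof}
Let $\nu\neq0$. By (\ref{dec}) the complex-linear part of ${\cal C}$ is $M_2(\C)$.
Since $j\sx$ is an invertible antilinear element, $\dim_\R{\cal C}=16$. The
isotypic subspace of type $(\frac12,0)$ generates $H$, so ${\cal C}$ acts
faithfully on it. The real commutant of $K$ on this subspace is $M_2(\Q)$, which
also has dimension $16$. For $\nu=0$ the same argument applies to each of the two
summands $\Pi^\pm_{\frac12,\frac12}\oplus\Pi^\pm_{\frac12,\frac12}$. They are
preserved by ${\cal C}$ because the $K$-types are self-conjugate.

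On $K$-finite vectors an invariant symmetric form equals $(u,Mv)$, where $M$ is
symmetric, preserves the finite-dimensional isotypic subspaces and commutes with
$\g$. Finitely many of these subspaces generate the $\g$-module of $K$-finite
vectors. So $M$ satisfies a polynomial equation and, being symmetric, is bounded.
The $K$-finite vectors are dense in ${\cal S}$.
\end{proof}

\section{Field operators and anticommutator}

By a {\it field} we mean an operator-valued distribution $\psi$ that solves
(\ref{dirac}). We consider the following conditions, which are the operator form
of those imposed on the two-point function in \cite{ta}.
\begin{enumerate}
\item[a)] {\bf Positivity}

The smeared components of $\psi$ and of its adjoint $\psi^\dagger$ act on a dense
subspace ${\cal D}$ of a Hilbert space ${\cal H}$. The space ${\cal D}$ is obtained
by applying their polynomials to a unit vector $\Omega$, and the $n$-point
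functions are distributions.

\item[b)] {\bf Locality}

All components of $\psi$ and $\psi^\dagger$ anticommute at space-like separation.

\item[c)] {\bf Covariance}

A unitary representation $U$ of $G$ satisfies
$U(g)^{-1}\psi(x)U(g)=g\,\psi(\Lambda(g)^{-1}x)$, and its invariant vectors are the
multiples of $\Omega$.

\item[d)] {\bf Normal analyticity}

The two-point functions of any two components of $\psi,\psi^\dagger$ are boundary
values of functions holomorphic in ${\cal T}^-\times{\cal T}^+$. (We order the
tubes as in \cite{brmo}.)
\end{enumerate}

For $u\in{\cal S}$ define $\langle u,\psi\rangle$ by integrating the conserved
Dirac current of $u$ and $\psi$ over the sphere of time $t$, and averaging over
$t$ with a smooth compactly supported weight. The result is a smeared field and
does not depend on the weight. Every smeared field $\psi(f)$ equals
$\langle u_f,\psi\rangle$ for a solution $u_f$ supported in the causal past and
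future of ${\rm supp}f$ \cite{dim}. Put
$$B(u)=\langle u,\psi\rangle+\langle u,\psi\rangle^*,\qquad
C(u,v)=\{B(u),B(v)\},\qquad \omega=\langle\Omega,\,\cdot\;\Omega\rangle .$$
Then $B$ is real-linear, its $n$-point functions are continuous on ${\cal S}^n$,
and $U(g)B(u)U(g)^{-1}=B(gu)$. If the data of $u$ and $v$ have disjoint supports
in $S^3$, then $C(u,v)=0$, as one sees by taking a weight concentrated near
$t=0$.

We say that {\it Wick's rule} holds, or that $\omega$ is {\it quasi-free}, if the
odd $n$-point functions vanish and, for odd $m$,
\begin{equation}\label{wick}
\omega\big(B(v)B(u_1)\cdots B(u_m)\big)
=\sum_{k=1}^m(-1)^{k-1}\omega\big(B(v)B(u_k)\big)\,\omega(A_k).
\end{equation}
Here $A_k$ is the product $B(u_1)\cdots B(u_m)$ with the $k$th factor omitted.

We denote by $\psi_0$ the Fock field of \cite{ta,bgmt}. It satisfies a)--d) and is
normalized canonically, that is, $C(u,v)=2(u,v)$. Its existence is used only in
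the last assertion of our main result.

\begin{theorem}\label{main}
Let $\nu\in\R$. A field satisfying {\rm a)--c)} has bounded smeared operators,
obeys Wick's rule, and satisfies
\begin{equation}\label{two}
C(u,v)=2(u,pv)\,1,\qquad \omega\big(B(u)B(v)\big)=(u,pv)+i(u,Tv).
\end{equation}
Here $p$ has the form {\rm(\ref{p})} with $|q|\le p_0$, and $T\in{\cal C}$ is
antisymmetric with
\begin{equation}\label{pos}
(u,Tv)^2\le(u,pu)(v,pv)\qquad(u,v\in H).
\end{equation}
Every such pair $(p,T)$ belongs to exactly one field, up to unitary equivalence.
For each $p$ exactly one $T$ satisfies {\rm d)}, and the corresponding field is
$p^{1/2}\psi_0$.
\end{theorem}

The proof occupies this section and the next two. We begin with the
anticommutator.

\begin{proposition}\label{central}
Under {\rm a)--c)}, $C(u,v)$ commutes with every $B(w)$ on ${\cal D}$.
\end{proposition}

\begin{proof}
Fix $\Psi,\Psi'\in{\cal D}$ and put
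$R(u,v,w)=\langle\Psi,[C(u,v),B(w)]\Psi'\rangle$. This is a distribution on
$(S^3)^3$, acting on smooth functions with values in $(\R^8)^{\otimes3}$. By
locality it vanishes where the first two points differ, and also where the third
differs from both. So it is supported on the diagonal $\Delta$. Let $I^m$ be the
space of test functions whose derivatives of order less than $m$ vanish on
$\Delta$. In particular $I^0$ consists of all test functions.

For some $s$ we have $|R(u,v,w)|\le c\|u\|_s\|v\|_s\|w\|_s$. Each translate
$R(gu,gv,gw)$ satisfies such a bound with the same $s$. By covariance it is a
form of the same kind as $R$, so it is supported on $\Delta$. Thus all translates
have order at most $N$, for some $N$ depending only on $s$, and they vanish on
$I^{N+1}$ \cite[Theorem 2.3.3]{ho}. Differentiating in $g$, we find that $R$
vanishes on ${\cal U}(\g)I^{N+1}$, where the enveloping algebra ${\cal U}(\g)$ acts
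on the three variables together. It is therefore enough to prove
\begin{equation}\label{ideal}
I^m\subset I^{m+1}+\sum_aX_aI^{m+1}\qquad(m\ge0).
\end{equation}

The quotient $I^m/I^{m+1}$ is the space of sections over $\Delta$ of the bundle of
homogeneous $(\R^8)^{\otimes3}$-valued polynomials of degree $m$ in the normal
coordinates $y$. Consider the operator $F\mapsto\sum_aX_a(n_aF)$, where $n_a$
refers to the first point. It maps $I^{m+1}$ to $I^m$. By (\ref{boost}) and
$\sum_an_a^2=1$, it induces on polynomials the operator $h(\partial_y)$ with symbol
$$h(\xi)=(\alpha\cdot\xi_1)\otimes1\otimes1+1\otimes(\alpha\cdot\xi_2)\otimes1
+1\otimes1\otimes(\alpha\cdot\xi_3).$$
Here $\xi$ is conormal to $\Delta$: the $\xi_k$ are tangent to $S^3$ and
$\xi_1+\xi_2+\xi_3=0$. The three terms are commuting symmetric matrices, so the
eigenvalues of $h(\xi)$ have the form $\pm|\xi_1|\pm|\xi_2|\pm|\xi_3|$. By the strict
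triangle inequality they are nonzero unless the $\xi_k$ are collinear. Hence
multiplication by $h(\xi)$ is injective on vector-valued polynomials in $\xi$. Its
transpose $h(\partial_y)$ is then surjective in every fibre, and so on smooth
sections. This proves (\ref{ideal}).
\end{proof}

\begin{proposition}\label{car}
Under {\rm a)--c)}, $C(u,v)=2(u,pv)\,1$ with $p\ge0$ of the form {\rm(\ref{p})}.
\end{proposition}

\begin{proof}
For a polynomial $A$ in the field let $c_A(u,v)=\omega(A^*C(u,v)A)$. This form is
real, symmetric, nonnegative and supported on the diagonal of $S^3\times S^3$.

{\it Step 1: $c_A$ contains no derivatives.} Fix $u$ and write
$C=C(u,u)=2B(u)^2$. By Proposition \ref{central}, $Z\mapsto\omega(CZ)$ is a positive
functional. Apply the Schwarz inequality to it $k$ times, with $Z=A^*A$. For
$\delta=2^{-k}$ this gives
$$c_A(u,u)=\omega(CZ)\le\omega(C)^{1-\delta}\,\omega(CZ^{2^k})^\delta
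\le\omega(C)^{1-\delta}\,\|C\Omega\|^\delta\,\|Z^{2^k}\Omega\|^\delta .$$
Lemma \ref{comm} gives $\omega(C)\le c\|u\|^2$. The continuity of the four-point
function gives $\|C\Omega\|\le c\|u\|_s^2$ for some fixed $s$. Since $c_A$ is
nonnegative, we obtain
\begin{equation}\label{interp}
|c_A(u,v)|\le c(A,\delta)\,(\|u\|\,\|v\|)^{1-\delta}(\|u\|_s\|v\|_s)^\delta .
\end{equation}
The same bound, with another constant, holds for the complex-bilinear extension
of $c_A$ to functions with values in $\R^8\otimes_\R\C$.

In a chart with coordinates $y$ we have
$c_A(u,v)=\sum_{|\mu|\le m}p_\mu(u\otimes\partial^\mu v)$, with multi-indices $\mu$ and
distributions $p_\mu$ \cite[Theorem 2.3.5]{ho}. Replace $u,v$ by
$e^{-ir\xi\cdot y}u$ and $e^{ir\xi\cdot y}v$. The result is a polynomial in $r$ whose
coefficient of $r^m$ is $\sum_{|\mu|=m}(i\xi)^\mu p_\mu(u\otimes v)$. By
(\ref{interp}) this polynomial is $O(r^{2s\delta})$. Choosing $2s\delta<1$, we see
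that the top coefficients vanish if $m\ge1$. Hence $c_A(u,v)=(u,pv)$, where $p$ is
a distribution on $S^3$ with values in the real symmetric $8\times8$ matrices.

{\it Step 2: $c_A$ is invariant.} Let ${\cal L}$ be the real span of the
distributions $p$ obtained from all $A$. The generators of $U$ preserve
${\cal D}$. So covariance and polarization give $[X_a,p]\in{\cal L}$ for every
$p\in{\cal L}$. In particular the first-order part $n_a[\alpha^b,p]\nabla_b$ of
$[X_a,p]$ vanishes. Thus {\it every element of ${\cal L}$ commutes with
$\alpha\cdot\xi$ for all tangent vector fields $\xi$}.

It follows that $\kappa=[D,p]$ is a multiplication operator and that
$n_a\kappa=[X_a,p]\in{\cal L}$. Hence $\kappa=\sum_an_a(n_a\kappa)$ also commutes with
all $\alpha\cdot\xi$. The same conclusion, with $n_a\kappa$ in place of $p$, shows
that
$$[D,n_a\kappa]=(\alpha\cdot\nabla n_a)\,\kappa+n_a[D,\kappa]$$
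commutes with them too. Take orthonormal tangent fields $\xi,\xi'$, multiply by
$\xi_a$ and sum over $a$. We find that $(\alpha\cdot\xi)\kappa$ commutes with
$\alpha\cdot\xi'$. But it also anticommutes with $\alpha\cdot\xi'$, so $\kappa=0$.
Therefore $[X_a,p]=0$ for all $a$, and $p$ is $G$-invariant.

{\it Step 3: the form of $p$.} At a point $n$ the tangential matrices
$\alpha\cdot\xi$ generate a copy of $M_2(\C)$. Its commutant on $\R^8$ has real
dimension $8$, and so it equals $\Q+\Q\sx$. The symmetric elements of this
commutant are $p_0+q\sx$ with $p_0$ real and $q$ imaginary. Invariance under $K$
makes $p_0$ and $q$ independent of $n$, and $[D,p]=0$ gives $\nu(iq+qi)=0$.

By Step 2 and polarization, $C(gu,gv)=C(u,v)$ on ${\cal D}$. So $C(u,v)\Omega$ is
invariant, and it equals $\omega(C(u,v))\,\Omega$ by c). Proposition \ref{central}
now gives $C(u,v)=\omega(C(u,v))\,1$.
\end{proof}

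In particular $B(u)^2=(u,pu)$, so the smeared fields are bounded.

\section{$n$-point functions}

In this section $G$ may be any connected noncompact simple Lie group with finite
centre, for instance ${\rm Spin}_0(1,d)$ with $d\ge2$. Let $E$ be a real Hilbert
space with an orthogonal representation of $G$, and suppose that its
complexification $\pi$ is tempered. Let $\A(E)$ be the $C^*$-algebra generated by
self-adjoint elements $B(u)$, linear in $u\in E$, with $\{B(u),B(v)\}=2(u,v)$. The
group acts by $\theta_gB(u)=B(gu)$.

A charged system is the case where $E$ is a complex Hilbert space $\h$ with a
unitary representation, regarded as real. Then $\pi=\h\oplus\bar\h$, and $\pi$ is
tempered, or disjoint from $\lambda$, exactly when $\h$ is.

The quasi-free states of $\A(E)$ correspond to the antisymmetric operators $T$
with $\|T\|\le1$, through $\omega(B(u)B(v))=(u,v)+i(u,Tv)$ \cite{ar}. The choice
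$T=0$ gives the trace $\tau$. When $T^2=-1$ the state is a Fock state, and it is
well known to be determined by its two-point function. For general $T$ the
two-point function does not determine the state.

\begin{theorem}\label{crit}
Let $\pi$ be tempered.
\begin{enumerate}
\item[\rm(i)] Suppose that $\pi$ is disjoint from $\lambda$. Then the extremal
invariant states of $\A(E)$ are exactly the invariant quasi-free states, and every
invariant state is a mixture of them in a unique way. Moreover, a state that is
invariant under a lattice $\Gamma\subset G$ is invariant under $G$.
\item[\rm(ii)] Suppose that $E=\h$ is complex and not disjoint from $\lambda$. Then
there is an extremal invariant state which has the two-point function of $\tau$
and is not quasi-free.
\end{enumerate}
\end{theorem}

We need two lemmas. The first is a standard consequence of asymptotic
commutativity.

\begin{lemma}\label{erg}
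Let $L$ be $G$ or a lattice in $G$. The $L$-invariant states of $\A(E)$ vanish on
odd elements and form a Choquet simplex. Such a state is extremal if and only if
its GNS space has a unique $L$-invariant vector, up to a factor.
\end{lemma}

\begin{proof}
By (F1), the graded commutator of $A$ and $\theta_gA'$ tends to zero in norm as
$g\to\infty$. If $A$ is odd and self-adjoint, the mean $M$ of $N$ widely separated
$L$-translates of $A$ therefore satisfies $\|M\|^2\le\|A\|^2/N+\epsilon$. So all
invariant states vanish on $A$, and the compression of $A$ to the invariant
vectors of a GNS space is zero. The even subalgebra is asymptotically abelian in
norm, so its compressions commute. Thus the system is $L$-abelian, and the
assertions follow from \cite[\S4.3]{br}.
\end{proof}

\begin{lemma}\label{filter}
Let $\pi$ be tempered and disjoint from $\lambda$. There are $f_N\in C_c(G)$ such
that $\pi(f_N)\to1$ strongly, and $(\pi\otimes\rho)(f_N)\to0$ strongly for every
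unitary representation $\rho$ without nonzero invariant vectors.
\end{lemma}

\begin{proof}
By disjointness, $1\oplus0$ belongs to the von Neumann algebra generated by
$\pi\oplus\lambda$. Kaplansky's density theorem gives $f_N$ with
$\|\lambda(f_N)\|\le1$, $\pi(f_N)\to1$ and $\lambda(f_N)\to0$ strongly. By (F4),
$\|(\pi\otimes\rho)(f_N)\|\le1$ for every $\rho$.

Let $\rho$ be irreducible and nontrivial. By (F1), (F2) and H\"older's inequality,
a product $\zeta$ of two $K$-finite vectors has a square integrable diagonal
coefficient. So $(\pi\otimes\rho)(f_N)\zeta\to0$ by (F3), and these vectors span a
dense subspace. A general $\rho$ without invariant vectors is a direct integral of
nontrivial irreducible representations, and dominated convergence applies.
\end{proof}

The next proposition is the central step. The algebra ${\cal N}$ is needed only
for the statement on lattices; elsewhere one takes ${\cal N}=\C$.

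\begin{proposition}\label{key}
Let $\pi$ be tempered and disjoint from $\lambda$. Let $\A(E)$ act on a Hilbert
space ${\cal H}$, with $\theta_g={\rm Ad}\,U(g)$ for a unitary representation $U$
whose invariant vectors are the multiples of a unit vector $\Omega$. Let ${\cal N}$
be a commutative unital $*$-algebra of bounded operators which commutes with
$\A(E)$ and is stable under ${\rm Ad}\,U$. Then for $b\in{\cal N}$ and odd $m$,
\begin{equation}\label{wickb}
\omega\big(b\,B(v)B(u_1)\cdots B(u_m)\big)
=\sum_{k=1}^m(-1)^{k-1}\omega\big(B(v)B(u_k)\big)\,\omega(bA_k).
\end{equation}
\end{proposition}

\begin{proof}
Put
$$P=b\,B(u_1)\cdots B(u_m)-\sum_k(-1)^{k-1}\omega(bA_k)\,B(u_k).$$
We must show that $P\Omega$ is orthogonal to all vectors $B(v)\Omega$. For $e\in E$
let $\partial_e$ be the ${\cal N}$-linear odd derivation with
$\partial_eB(u)=(e,u)$. The definition of $P$ gives
\begin{equation}\label{centred}
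\partial_eP=\sum_k(-1)^{k-1}(e,u_k)\big(bA_k-\omega(bA_k)\big),
\qquad\mbox{so}\qquad(\partial_eP)\Omega\perp\Omega .
\end{equation}

In the product $\theta_g(P)P^*$, use the anticommutation relations to move all
factors of $\theta_g(P)$ to the right. This gives a sum over sets of contractions
between the two groups of factors. Since $P$ is odd, the term without
contractions is $-P^*\theta_g(P)$. If $e_1,e_2,\dots$ is an orthonormal basis of the
span of the $u_k$, we obtain
\begin{equation}\label{expand}
\{P^*,\theta_gP\}=2\sum_{k,l}(e_k,ge_l)\,(\partial_{e_k}P^*)\,
\theta_g(\partial_{e_l}P)+\cdots .
\end{equation}
The dots stand for finitely many terms, each of which is a product of $r\ge2$
coefficients $(u_k,gu_l)$ with an operator $Z\,\theta_g(Z')$, where $Z,Z'$ do not
depend on $g$.

Now take expectation values, using
$\omega(Z\theta_gZ')=\langle Z^*\Omega,U(g)Z'\Omega\rangle$. By (\ref{centred}), the
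terms written out in (\ref{expand}) give coefficients of $\pi\otimes U_0$, where
$U_0$ is the restriction of $U$ to $\Omega^\perp$. The other terms give
coefficients of $\pi\otimes(\pi^{\otimes(r-1)}\otimes U)$. The representation $U_0$
has no invariant vectors by hypothesis. Neither has
$\pi^{\otimes(r-1)}\otimes U$, since its coefficients vanish at infinity. Taking a
finite direct sum, we get
$$\omega\big(\{P^*,\theta_gP\}\big)=\langle\zeta,\sigma(g)\zeta'\rangle,
\qquad\sigma=\pi\otimes\rho,$$
for some vectors $\zeta,\zeta'$ and some $\rho$ without invariant vectors.

Take $f_N$ from Lemma \ref{filter} and put $P_N=\int f_N(g)\,\theta_g(P)\,dg$. Since
$P_NP_N^*\ge0$,
$$\|U(f_N)P\Omega\|^2=\omega(P_N^*P_N)\le\omega\big(\{P_N^*,P_N\}\big)
=\langle\sigma(f_N)\zeta,\sigma(f_N)\zeta'\rangle\longrightarrow0 .$$
The map $v\mapsto B(v)\Omega$ extends to a bounded complex-linear intertwiner $J$
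from $\pi$ to $U$. Hence
$$J^*P\Omega=\lim_N\pi(f_N)J^*P\Omega=\lim_NJ^*U(f_N)P\Omega=0,$$
which is (\ref{wickb}).
\end{proof}

Both parts of Theorem \ref{crit} use induction from a lattice $\Gamma$. Let
$\varphi$ be an extremal $\Gamma$-invariant state, with GNS data
$({\cal H}_\varphi,U_\varphi,\Omega_\varphi)$. Let ${\cal H}$ be the space of functions
$F:G\to{\cal H}_\varphi$ with $F(z\gamma)=U_\varphi(\gamma)^{-1}F(z)$ for
$\gamma\in\Gamma$, square integrable for the invariant probability measure on
$G/\Gamma$. Put
$$(U(g)F)(z)=F(g^{-1}z),\qquad(B(u)F)(z)=B(z^{-1}u)F(z),\qquad
\Omega(z)=\Omega_\varphi .$$
This is a covariant representation of $\A(E)$. By Lemma \ref{erg} its invariant
vectors are the multiples of $\Omega$. The algebra ${\cal N}=L^\infty(G/\Gamma)$ acts
by multiplication, and
\begin{equation}\label{ind}
\omega(bA)=\int_{G/\Gamma}b(z)\,\varphi(\theta_z^{-1}A)\,dz .
\end{equation}

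\begin{proof}[Proof of Theorem \ref{crit}\,{\rm(i)}]
An extremal invariant state is quasi-free by Lemma \ref{erg} and Proposition
\ref{key}. Conversely, in an invariant quasi-free state, (F1) and Wick's rule give
$\omega(A\,\theta_gA')\to\omega(A)\omega(A')$ as $g\to\infty$. So the invariant vector
is unique and the state is extremal. The unique decomposition follows from
Lemma \ref{erg}.

Let $\varphi$ be an extremal $\Gamma$-invariant state. Iterating (\ref{wickb}) in the
induced representation gives $\omega(bA)=\omega(b)\omega(A)$ for even $A$. By
(\ref{ind}) the continuous function $z\mapsto\varphi(\theta_z^{-1}A)$ is constant.
For odd $A$ it vanishes. So $\varphi$ is $G$-invariant, and the Krein--Milman
theorem extends this to all $\Gamma$-invariant states.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}\,{\rm(ii)}]
We may write $\h=\h_1\oplus\h_2$, where $\h_1$ is a nonzero closed invariant
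subspace of $L^2(G)$. Let $P_1$ be the projection of $L^2(G)$ onto $\h_1$. We
construct a state of $\A(L^2(G)\oplus\h_2)$ and restrict it to $\A(\h)$.

Choose a lattice $\Gamma$ \cite{bo} and an open neighbourhood $V$ of the identity
whose translates $\gamma V$, $\gamma\in\Gamma$, are disjoint. We claim that
$\dim P_1C_c(V)\ge2$. Indeed $P_1C_c(V')\ne0$ for every neighbourhood $V'$, because
the translates of $C_c(V')$ span $C_c(G)$. If $P_1C_c(V)$ were a line, it would
equal $P_1C_c(V')$ for all $V'\subset V$. It would then be stable under all $g$ near
the identity, hence under $G$, contrary to (F1).

So there are orthonormal $e_1,e_2\in C_c(V)$ such that $u_1=P_1e_1$ and
$u_2=P_1e_2$ are linearly independent over $\C$. Put
$(w_1,\dots,w_4)=(e_1,ie_1,e_2,ie_2)$ and
$$Q_\gamma=B(\gamma w_1)B(\gamma w_2)B(\gamma w_3)B(\gamma w_4),\qquad
R_F=\prod_{\gamma\in F}(1+Q_\gamma)$$
for finite $F\subset\Gamma$. The vectors $\gamma w_l$ are orthonormal for the real
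scalar product. Hence the $Q_\gamma$ are commuting self-adjoint unitaries,
$R_F\ge0$ and $\tau(R_F)=1$.

Let $A$ be a polynomial in fields with arguments in $C_c(G)\oplus\h_2$. For all but
finitely many $\gamma$ the $\gamma w_l$ are orthogonal to these arguments. So
$\tau(R_FA)$ is independent of $F$ once $F$ contains a finite set $F(A)$. The limit
defines a $\Gamma$-invariant state $\varphi$. For large $\gamma$ the sets $F(A)$ and
$\gamma F(A')$ are disjoint, and the clustering of $\tau$ gives
$$\varphi(A\,\theta_\gamma A')
=\tau\big(R_{F(A)}A\;\theta_\gamma(A'R_{F(A')})\big)
\longrightarrow\varphi(A)\varphi(A').$$
Thus $\varphi$ is extremal. The induced state $\omega$, given by (\ref{ind}) with
$b=1$, has a unique invariant vector. So has its restriction to $\A(\h)$, which is
therefore an extremal $G$-invariant state.

A product of $N$ orthonormal generators is orthogonal, for the trace, to all
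polynomials of degree less than $N$. Hence $\varphi$ and $\omega$ have the two-point
function of $\tau$, and
$$(\varphi-\tau)\big(B(v_1)\cdots B(v_4)\big)
=\sum_{\gamma\in\Gamma}\det\big[(v_k,\gamma w_l)\big]_{k,l\le4}.$$
Take $(v_1,\dots,v_4)=z^{-1}(u_1,iu_1,u_2,iu_2)$. The $4\times4$ matrix is then the
real form of a complex $2\times2$ matrix, and the sum equals
$$\sum_{\gamma\in\Gamma}
\Big|\det\big[\langle u_k,z\gamma e_l\rangle\big]_{k,l\le2}\Big|^2 .$$
This is nonnegative. It is positive near $z=1$, because
$\langle u_k,e_l\rangle=\langle u_k,u_l\rangle$ is an invertible Gram matrix.
Averaging over $z$, we see that $\omega$ and $\tau$ differ on
$B(u_1)B(iu_1)B(u_2)B(iu_2)\in\A(\h)$. So $\omega$ is not quasi-free.
\end{proof}

\section{Two point function}

We return to equation (\ref{dirac}) and complete the classification.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\psi$ satisfy a)--c), and let $p$ be given by Proposition \ref{car}. The
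operator $B(u)$ depends only on $p^{1/2}u$. It defines a covariant representation
of $\A(E)$, where $E=pH$ is a closed invariant real subspace of $H$. By Section 3
the complexification of $E$ is tempered and disjoint from $\lambda$. Lemma
\ref{erg} and Proposition \ref{key} give Wick's rule. The real part of the
two-point function is $(u,pv)$. Its imaginary part is bounded, antisymmetric and
invariant. This gives (\ref{two}), and (\ref{pos}) follows from the Schwarz
inequality. The pair $(p,T)$ thus fixes all $n$-point functions, and hence the
field up to unitary equivalence.

Conversely, let $(p,T)$ be given. By (\ref{pos}), $T=p^{1/2}T'p^{1/2}$ for an
invariant antisymmetric contraction $T'$ of $E=pH$. Take the GNS representation of
the quasi-free state of $\A(E)$ defined by $T'$, and assign to $u\in{\cal S}$ the
generator with argument $p^{1/2}u$. The resulting field satisfies a) and c). It
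also satisfies b). Indeed $p$ acts pointwise on solutions, so $(u_f,pu_{f'})=0$
when $f$ and $f'$ have space-like separated supports.

It remains to consider d). The matrix $p^{1/2}$ acts on the eight Hermitian
components of $\psi_0$ with coefficients that are polynomials in $x$. So the field
$p^{1/2}\psi_0$, on the subspace that it generates from the vacuum, satisfies
a)--d) and has anticommutator $2(u,pv)$. Let $(p,T_0)$ be its pair, and suppose
that the field $(p,T)$ also satisfies d).

Let $W_{kl}(x,y)$ be the difference of the two-point functions of the Hermitian
components of these two fields. Their anticommutators agree, so
$$W_{kl}(x,y)=-W_{lk}(y,x).$$
Thus $W$ is a boundary value both from ${\cal T}^-\times{\cal T}^+$ and from
${\cal T}^+\times{\cal T}^-$. Its wave front set lies in two opposite closed cones
with no common nonzero vector \cite[Theorem 8.1.6]{ho}, and so $W$ is smooth. Hence
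$T-T_0$ has a smooth kernel on $S^3\times S^3$ and is compact. It commutes with
$G$, and $H$ has no nonzero finite-dimensional invariant subspace. Therefore
$T=T_0$.
\end{proof}

The parameter $p$ only describes a local normalization. If $p_0>|q|$, the field
$p^{-1/2}\psi$ is canonical. If $p_0=|q|>0$, then $p$ is a multiple of a
projection, and the field is of Majorana type or, for $\nu=0$, possibly of Weyl
type. If $p=0$ the field vanishes.

For $p=1$ and $\nu\ne0$, Lemma \ref{comm} identifies the set of fields with
\begin{equation}\label{ball}
\{T\in M_2(\Q):\ T^*=-T,\ \|T\|\le1\},
\end{equation}
a convex ball of dimension $10$. For $\nu=0$ it is the product of two such balls.
By Theorem \ref{crit}, the dS-invariant states of the canonical Dirac field
correspond one-to-one to the probability measures on this set. The Fock vacua are
the points with $T^2=-1$. For $\nu\neq0$, those that conserve the charge are the
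complex-linear ones. They are the two points $T=\pm i$ and the two-sphere of
matrices with eigenvalues $i$ and $-i$. This sphere is the family of
$\alpha$-vacua, and it contains the vacuum of \cite{ta,bgmt}.

\section{Conclusion and outlook}

For the dS-Dirac equation, positivity, locality and covariance with a unique
vacuum imply both the anticommutation relations and Wick's rule. They leave
finitely many parameters. Normal analyticity of the two-point functions then
determines the whole theory up to a local normalization.

Theorem \ref{crit} also applies to other fermion systems, once their
anticommutation relations are given. For finitely many principal series
representations, of any half-integer spin and in any dimension, every extremal
invariant state is quasi-free. For a square integrable representation, such as
the massless spin $\frac32$ representation $\Pi^\pm_{\frac32,\frac32}$ of
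\cite{dix}, there are non-Gaussian vacua. For a generalized free spinor field with
one-particle space $\int^\oplus\Upsilon_\nu\,d\mu(\nu)$, all extremal invariant
states are quasi-free if and only if $\mu$ is singular with respect to Lebesgue
measure. This is because the Plancherel measure on this series is equivalent to
$d\nu$ \cite{kn}.

The inequality $P^*P\le\{P^*,P\}$ has no bosonic counterpart, and the scalar
analogue of Theorem \ref{main} is false. To see this, let $\Gamma$ be a cocompact
lattice such that $L^2(G/\Gamma)$ contains a scalar principal series
representation. This happens whenever the corresponding hyperbolic manifold has a
Laplace eigenvalue above $\frac94$. Let $\phi_0$ be the scalar Fock field with this
one-particle space. Embed the vector $\phi_0(f)\Omega$, for real $f$, in
$L^2(G/\Gamma)$, and call its real part $\chi(f)$. Random fields of this kind appear
in \cite{kmp}. The function $\chi(f)$ is smooth, hence bounded, and for a suitable
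$f$ and phase of the embedding it is not constant. The field
$\phi_0\otimes1+1\otimes\chi$ is then canonical and covariant with a unique vacuum,
but it is not Gaussian.

We have derived the anticommutator only for spin $\frac12$. For higher spin the
Cauchy data obey constraints, and the argument of Section 4 would have to be
adapted. A description of all invariant states in the case (ii) of Theorem
\ref{crit} also remains open.

\begin{thebibliography}{99}

\bibitem{al} B. Allen, Phys. Rev. D {\bf 32} (1985) 3136.

\bibitem{brmo} J. Bros and U. Moschella, Rev. Math. Phys. {\bf 8} (1996) 327.

\bibitem{bem} J. Bros, H. Epstein and U. Moschella, Commun. Math. Phys.
{\bf 196} (1998) 535, gr-qc/9801099.

\bibitem{ta} M. V. Takook, {\it Spin $\frac12$ field theory in the de Sitter
space-time}, gr-qc/0005077.

\bibitem{bgmt} P. Bartesaghi, J. P. Gazeau, U. Moschella and M. V. Takook,
{\it Dirac fields and thermal effects in the de Sitter universe}, Class. Quantum
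Grav. {\bf 18} (2001) 4373.

\bibitem{dfmr} C. Dappiaggi, F. Finster, S. Murro and E. Radici, {\it The
fermionic signature operator in de Sitter spacetime}, arXiv:1902.09144.

\bibitem{le} V. A. Letsios, {\it The eigenmodes for spinor quantum field theory in
global de Sitter space-time}, arXiv:2011.07875.

\bibitem{sc} V. Schaub, {\it Spinors in (Anti-)de Sitter space}, arXiv:2302.08535.

\bibitem{co} H. Collins, {\it Fermionic $\alpha$-vacua}, hep-th/0410229.

\bibitem{stwi} R. F. Streater and A. S. Wightman, {\it PCT, Spin and Statistics,
and All That}, Benjamin (1964).

\bibitem{po} R. T. Powers, Commun. Math. Phys. {\bf 4} (1967) 145.

\bibitem{cs} M. Cowling and T. Steger, {\it The irreducibility of restrictions of
unitary representations to lattices}, J. Reine Angew. Math. {\bf 420} (1991) 85.

\bibitem{fs} C. Foia\c{s} and S. Str\u{a}til\u{a}, C. R. Acad. Sci. Paris
{\bf 267} (1968) A166; see also F. Parreau, arXiv:2312.07968.

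\bibitem{cf} V. Crismale and F. Fidaleo, {\it De Finetti theorem on the CAR
algebra}, arXiv:1203.4530.

\bibitem{chh} M. Cowling, U. Haagerup and R. Howe, {\it Almost $L^2$ matrix
coefficients}, J. Reine Angew. Math. {\bf 387} (1988) 97.

\bibitem{cow} M. Cowling, {\it Sur les coefficients des repr\'esentations
unitaires des groupes de Lie simples}, Lecture Notes in Math. {\bf 739}, Springer
(1979) 132; restated in A. Nevo, math/0601222, Theorem 11.5.

\bibitem{dixc} J. Dixmier, {\it $C^*$-Algebras}, North-Holland (1977).

\bibitem{dix} J. Dixmier, Bull. Soc. Math. France {\bf 89} (1961) 9.

\bibitem{kn} A. W. Knapp, {\it Representation Theory of Semisimple Groups},
Princeton University Press (1986).

\bibitem{dim} J. Dimock, {\it Dirac quantum fields on a manifold}, Trans. Amer.
Math. Soc. {\bf 269} (1982) 133.

\bibitem{ho} L. H\"ormander, {\it The Analysis of Linear Partial Differential
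Operators I}, Springer (1983).

\bibitem{ar} H. Araki, Publ. RIMS Kyoto Univ. {\bf 6} (1970/71) 385.

\bibitem{br} O. Bratteli and D. W. Robinson, {\it Operator Algebras and Quantum
Statistical Mechanics 1}, 2nd ed., Springer (1987).

\bibitem{bo} A. Borel, Topology {\bf 2} (1963) 111.

\bibitem{kmp} P. Kravchuk, D. Maz\'a\v{c} and S. Pal, {\it Automorphic spectra and
the conformal bootstrap}, arXiv:2111.12716.

\end{thebibliography}

\end{document}
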